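# A short proof that relays, feedback and cooperation do not increase the degrees of freedom of wireless X networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Cadambe and Jafar proved that a fully connected Gaussian network with $S$ sources and $D$ destinations has at most $SD/(S+D-1)$ degrees of freedom, even with relays, perfect feedback, noisy cooperation and full-duplex nodes. We prove their theorem, including its outer bound on the whole degrees-of-freedom region, by comparing two probability densities pointwise. The proof uses no genie, network reduction, reconstruction of signals or entropy. It also gives more: the bound holds for every fixed error probability below one.

## 1. The theorem

### Model

There are $K=S+R+D$ single-antenna full-duplex nodes: $S$ sources, $R$ relays and $D$ destinations. At times $n=1,\dots,N$ the vector of received signals is
$$Y(n)=H(n)X(n)+Z(n)\in\mathbb C^K .$$
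The noise entries are i.i.d. $\mathcal{CN}(0,1)$. Each source $j$ has a uniformly distributed message $W_{ij}$ for each destination $i$. The messages, the noise and the sequence of gain matrices are mutually independent. All nodes know all gains in advance.

A code consists of measurable encoders and decoders, subject to three rules.

- The input $X_j(n)$ is a function of the messages originating at $j$, if any, and of the past outputs $Y(1),\dots,Y(n-1)$ of **all** nodes.
- Destination $i$ decodes its messages from its own outputs $Y_i^N=(Y_i(1),\dots,Y_i(N))$.
- The total power satisfies $\mathbb E\sum_n\|X(n)\|^2\le N\rho$.

This includes every code allowed in [1]. Rates $(r_{ij})$ are *achievable* if the error probability can be made to vanish as $N\to\infty$. Write $C(\rho)$ for the sum capacity. As in [1], the degrees-of-freedom region $\mathcal D$ consists of the nonnegative arrays $(d_{ij})$ such that, for all nonnegative weights $(\alpha_{ij})$,
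$$\sum\alpha_{ij}d_{ij}\le\limsup_{\rho\to\infty}\ \sup_{r\text{ achievable}}\frac{\sum\alpha_{ij}r_{ij}}{\log\rho}.$$
Logarithms are natural.

The network is fully connected: there is a constant $h\in(0,1]$ with $|H_{ij}(n)|\ge h$ for every source $j$ and destination $i$. Using the operator norm, put
$$\sigma_n=1+\frac{\|H(n)\|}{h},\qquad c=1+2K\,\sup_N\frac1N\sum_{n=1}^N\mathbb E\log\sigma_n .$$
We assume $c<\infty$. This holds for constant gains, for bounded gains, and for gains with a uniformly bounded logarithmic moment. Such a condition is implicit in [1]. Indeed, if the gains are i.i.d. and $c=\infty$, a single link already has infinite capacity.

**Theorem 1** (Cadambe and Jafar [1, Theorem 1]). *For every $d\in\mathcal D$, every source $p$ and every destination $q$,*
$$\sum_i d_{ip}+\sum_j d_{qj}-d_{qp}\le1 .$$
*Moreover, $\sum_{i,j}d_{ij}\le \frac{SD}{S+D-1}$ and*
$$C(\rho)\le\frac{SD}{S+D-1}\log\rho+o(\log\rho).$$

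Call the set of messages that originate at $p$ or are addressed to $q$ the *cross* of $(p,q)$. We deduce Theorem 1 from the following inequality, valid at every block length.

**Theorem 2.** *Suppose the messages of a cross take $M$ joint values and are all decoded correctly with probability $\delta>0$. Then*
$$\log M\le N\log(1+\rho)+\frac{cN}{\delta}+\log\frac1\delta .$$

## 2. Previous proofs and what is new

Theorem 1 extends a bound of Høst-Madsen and Nosratinia [2] for cooperative interference networks. The proof in [1] has four stages:

1. Delete messages and merge nodes to obtain a four-node multi-antenna network.
2. Let a genie give one receiver two messages and four auxiliary signals.
3. Prove, by a simultaneous induction on three statements, that certain inputs and outputs can be reconstructed from this information.
4. Apply Fano's inequality twice, expand by the chain rule, and invoke a Gaussian bound on conditional entropy.

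Later converses for related interactive networks use differences of noises as the genie's information. Examples are Mohajer, Tandon and Poor [3], Cheng and Devroye [4], and, for three nodes, Chaaban, Maier and Sezgin [5]. This is the simplest alternative method I know. It still needs a genie, a recursive reconstruction of other nodes' signals, Fano's inequality and entropy estimates.

The proof below has none of these stages. We construct one probability density $Q$ on the outputs of the original network. On the decoding region of each message, $Q$ dominates the true output density up to an explicit factor. The decoding regions are disjoint and $Q$ has mass one, so the number of messages is bounded. Both densities are evaluated at the same complete array of outputs, so nothing has to be reconstructed. The only inequalities used are the triangle, Cauchy–Schwarz and Jensen inequalities.

Two ingredients are old. Comparison with an auxiliary output law is the idea behind the meta-converse [6], and Fong and Tan [7] obtained strong converses for the cut-set bound in this spirit. Cancelling one transmitter by means of one received signal underlies [1]–[5].

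The new contributions are these.

- **The choice of $Q$.** It is sampled out of time order, with one destination's entire output sequence drawn first. It is built from the code's own decoder and encoders.
- **Theorem 2.** The success probability $\delta$ does not affect the coefficient of $\log(1+\rho)$, whereas a direct use of Fano's inequality divides that coefficient by $\delta$. To my knowledge this strengthening is new.

Section 3 is the complete proof of Theorems 1 and 2. Sections 4 and 5 are not needed for them. They supply the known matching lower bound and derive the second theorem of [1].

## 3. The proof

### Proof of Theorem 2

Condition on the gains and on all messages outside the cross of $(p,q)$. Let $w$ be a value of the cross, and let $y=(y(1),\dots,y(N))\in\mathbb C^{KN}$. Write $x(n)$ for the input vector that the encoders compute from $w$ and $y(1),\dots,y(n-1)$, and put $z(n)=y(n)-H(n)x(n)$. By causality, the density of the outputs given $w$ is
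$$f_w(y)=\prod_{n}\pi^{-K}e^{-\|z(n)\|^2}. \tag{1}$$
Let $A_w$ be the set of $y$ on which the decoders return $w$ for the cross. These $M$ sets are disjoint.

**Step 1: a density that does not depend on $w$.** From $y_q^N$ and $y(1),\dots,y(n-1)$ we form a prediction $m(n)=H(n)\hat x(n)$ of $y(n)$.

Every message originating at a node $j\ne p$ is either fixed or addressed to $q$. Estimate the latter by running $q$'s decoder on $y_q^N$. For $j\ne p$, let $\hat x_j(n)$ be what node $j$ would send with these messages and these past outputs. Then choose $\hat x_p(n)$ so that $m_q(n)=y_q(n)$. This is possible because $H_{qp}(n)\ne0$.

Now sample $y$ in two rounds.

- Draw all the $y_q(n)\sim\mathcal{CN}(0,(1+\rho)\sigma_n^2)$ independently.
- For $n=1,\dots,N$ in turn, draw the remaining coordinates $y_i(n)\sim\mathcal{CN}(m_i(n),\sigma_n^2)$, $i\ne q$, independently.

The resulting probability density is
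$$Q(y)=\frac{e^{-T(y)}}{(1+\rho)^N}\prod_n\pi^{-K}e^{-\|y(n)-m(n)\|^2/\sigma_n^2}, \tag{2}$$
where
$$T(y)=\sum_n\left(\frac{|y_q(n)|^2}{(1+\rho)\sigma_n^2}+2K\log\sigma_n\right)\ge0 .$$

**Step 2: compare the densities.** Let $y\in A_w$. Then $q$'s estimates agree with $w$, so $\hat x_j(n)=x_j(n)$ for all $j\neq p$. Hence $y(n)-m(n)$ equals $z(n)$ plus a multiple of the column $H_{\cdot p}(n)$. Its $q$-th coordinate is zero, which determines the multiple:
$$y(n)-m(n)=z(n)-\frac{z_q(n)}{H_{qp}(n)}\,H_{\cdot p}(n).$$
The triangle inequality gives $\|y(n)-m(n)\|\le\sigma_n\|z(n)\|$. By (1) and (2),
$$Q(y)\ge(1+\rho)^{-N}e^{-T(y)}f_w(y)\qquad\text{for }y\in A_w. \tag{3}$$

**Step 3: integrate.** Integrate (3) over $A_w$ and sum over $w$. The left sides sum to at most one. Then average over the gains and the messages outside the cross. If $G$ is the event that the cross is decoded correctly, we obtain
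$$\frac{(1+\rho)^N}{M}\ \ge\ \mathbb E\big[e^{-T}\mathbf 1_G\big]\ \ge\ \delta\, e^{-\mathbb E[T\mid G]}\ \ge\ \delta\, e^{-\mathbb E[T]/\delta}. \tag{4}$$
The second inequality is Jensen's, and the third uses $T\ge0$.

Finally, Cauchy–Schwarz gives
$$|Y_q(n)|^2\le(1+\|H(n)\|^2)\big(\|X(n)\|^2+|Z_q(n)|^2\big).$$
Since $1+\|H(n)\|^2\le\sigma_n^2$, the power constraint yields $\mathbb E[T]\le cN$. Taking logarithms in (4) completes the proof. ∎

### Proof of Theorem 1

Divide the inequality of Theorem 2 by $N$, and let $N\to\infty$ and $\delta\to1$. All achievable rates satisfy
$$\sum_i r_{ip}+\sum_j r_{qj}-r_{qp}\le\log(1+\rho)+c . \tag{5}$$
Taking $\alpha$ to be the indicator of the cross gives the bound on $\mathcal D$.

There are $SD$ crosses, and each message lies in exactly $S+D-1$ of them. Summing over the crosses gives the bound on $\sum d_{ij}$, and also
$$C(\rho)\le\frac{SD}{S+D-1}\big(\log(1+\rho)+c\big).\qquad∎$$

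If the error probability is only required to be at most a fixed $\varepsilon<1$, then (5) holds with $c/(1-\varepsilon)$ in place of $c$. All conclusions of Theorem 1 therefore remain true.

## 4. The matching lower bound

For time-varying gains, the sum bound is attained by interference alignment, without relays or feedback. This result and the monomial method are due to Cadambe and Jafar [8]; see also [9]. We include a proof so that the full capacity characterization is established here.

We use one textbook fact [10, §5.4]. Consider a scalar channel with unit complex Gaussian noise, input power $\rho$, and i.i.d. fading $g$ known to the receiver. It supports every rate below $\mathbb E\log(1+\rho|g|^2)$.

**Proposition 3.** *Suppose also that the source–destination gains are independent across links, i.i.d. in time, and have distributions without atoms. Then*
$$C(\rho)=\frac{SD}{S+D-1}\log\rho+o(\log\rho).$$

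*Proof.* Only the sources transmit. Regard the $SD$ link gains as variables. For a destination $k$, there are $\Gamma=S(D-1)$ links not incident to $k$. Let $V_k(t)$ be the set of the $t^\Gamma$ monomials in their gains with every exponent in $\{1,\dots,t\}$.

Use blocks of
$$L=S\,t^\Gamma+(D-1)(t+1)^\Gamma$$
time slots. Evaluating a monomial in each slot of a block gives a vector in $\mathbb C^L$.

Any $\ell\le L$ distinct monomials give linearly independent vectors almost surely. Indeed, their determinant on the first $\ell$ slots is a signed sum of $\ell!$ distinct monomials, so it is a nonzero polynomial. A nonzero polynomial in independent atomless variables is almost surely nonzero, by Fubini's theorem and induction on the number of variables.

Source $j$ splits $W_{kj}$ into $t^\Gamma$ streams and sends one along each $v\in V_k(t)$. At destination $i$ that stream arrives along $H_{ij}v$. There are two cases.

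- If $k\neq i$, the stream is interference, and $H_{ij}v\in V_k(t+1)$.
- If $k=i$, the stream is desired. The $St^\Gamma$ desired monomials are distinct, because $v$ contains no gain incident to $i$. None lies in $V_{k'}(t+1)$ for any $k'\ne i$, because $v$ contains a gain incident to $k'$.

Destination $i$ thus sees at most $L$ distinct monomials, and each desired stream has its own. It can isolate each desired stream by a linear functional.

Scale all transmit vectors by a common positive factor so that power $\rho$ per stream meets the power constraint. This factor depends on the block's gains but not on $\rho$. Each stream then sees a scalar channel with unit noise and fading $g$, where $g$ is i.i.d. across blocks, almost surely nonzero and independent of $\rho$. By Fatou's lemma,
$$\liminf_{\rho\to\infty}\frac{\mathbb E\log(1+\rho|g|^2)}{\log\rho}\ge1 .$$
Hence $\liminf C(\rho)/\log\rho\ge SD\,t^\Gamma/L$. This tends to $SD/(S+D-1)$ as $t\to\infty$, and Theorem 1 gives the reverse inequality. ∎

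## 5. The $K$-node full-duplex network

In the second model of [1], each of $K\ge2$ nodes has a message for every other node, and each decoder may also use its own node's messages. The gains satisfy $H_{ii}=0$, $H_{ij}=H_{ji}$ and $|H_{ij}|\ge h$ for $i\ne j$. As before, $c<\infty$.

**Corollary 4** ([1, Theorem 2]). *The sum capacity satisfies*
$$C_{\rm fd}(\rho)\le\frac{K(K-1)}{2K-3}\big(\log(1+\rho)+c\big).$$
*If the gains $H_{ij}$, $i<j$, are independent, i.i.d. in time and atomless, then also*
$$C_{\rm fd}(\rho)\ge\frac K2\log\rho-o(\log\rho).$$

*Proof.* Fix $p\ne q$ and condition as in Section 3. Let $A_w$ be the set of $y$ on which the cross is decoded correctly when its true value is $w$. The proof of Theorem 2 uses only two facts about the decoders, and both still hold.

1. *The decisions of $q$ depend only on $y_q^N$.* The messages originating at $q$ lie outside the cross, so they are fixed.
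2. *The sets $A_w$ are disjoint.* If $y\in A_w\cap A_{w'}$, then $w$ and $w'$ agree on the messages addressed to $q$, by the first fact. Every node other than $p$ therefore holds the same messages under $w$ and $w'$, and makes the same decisions. No message of the cross is addressed to $p$, so $w=w'$.

Thus (5) holds for each of the $K(K-1)$ crosses. Each message lies in $2K-3$ of them, and summing gives the upper bound.

For the lower bound, a single link suffices when $K=2$. For $K\ge3$, use the scheme of Section 4 with one variable for each unordered pair of nodes. Now
$$\Gamma=\binom{K-1}{2},\qquad L=(K-1)\big(t^\Gamma+(t+1)^\Gamma\big).$$
A node does not hear itself. If $i,j,k$ are distinct, the link $\{i,j\}$ is not incident to $k$, so interference addressed to $k$ again lies in $V_k(t+1)$.

The $(K-1)t^\Gamma$ desired monomials at node $i$ are distinct, as before. For each $k\ne i$, they contain the gain of a link $\{k,l\}$ with $l\notin\{i,k\}$, so they lie outside $V_k(t+1)$. The scheme therefore achieves $K(K-1)t^\Gamma/L$ degrees of freedom, which tends to $K/2$. ∎
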